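\documentclass{amsart}
\usepackage{fullpage,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\w}{\omega}
\newcommand{\e}{\epsilon}
\newcommand{\bl}{\bar\lambda}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\begin{document}

\title[Quenched slowdown in ergodic environments]{Quenched slowdown asymptotics and their oscillations for ballistic one-dimensional random walk in an arbitrary ergodic environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_n$ be a one-dimensional random walk in a random environment with speed $v_\alpha>0$, and let $I_n=-\log P_\w(X_n<nv)$ with $0<v<v_\alpha$. For i.i.d.\ environments satisfying Cram\'er's condition with index $s>1$ and two technical conditions, Ahn and Peterson proved the conjecture of Gantert and Zeitouni that $I_n/n^{1-1/s}$ oscillates between $0$ and $\infty$.
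We treat all stationary ergodic environments with positive speed, and determine $I_n$ up to a factor $1+o(1)$ whenever the decay is subexponential. If the median of $I_n$ is at most $n^\gamma$ for some $\gamma<1$, then the ratio of $I_n$ to its median has lower limit $0$, and under strong mixing it has upper limit $\infty$. A deterministic almost sure order of $I_n$ must be at least $n^{1-c/\log\log n}$ for some $c$, and this is sharp. For i.i.d.\ environments we find both envelopes of the oscillation. In particular, the conjecture holds under Cram\'er's condition alone.
\end{abstract}
\maketitle

\section{Introduction}
An environment is a random sequence $\w=(\w_x)\in(0,1]^\Z$. We write $\alpha$ for its law and $E_\alpha$ for the corresponding expectation. Given $\w$, the random walk in a random environment (RWRE) is the Markov chain $X_n$ that steps from $x$ to $x+1$ with probability $\w_x$, and to $x-1$ otherwise. Its quenched law and expectation from the starting point $x$ are $P_\w^x$ and $E_\w^x$, and the superscript is dropped when $x=0$. Let $\rho_x=(1-\w_x)/\w_x$.

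Solomon \cite{Sol75} showed that in an i.i.d.\ environment the speed is positive exactly when $E_\alpha[\rho_0]<1$. The corresponding criterion for ergodic environments is our standing hypothesis.

\begin{asm}\label{asm:erg}
The law $\alpha$ is stationary and ergodic, and $\sum_{k\ge0}E_\alpha[\rho_0\cdots\rho_k]<\infty$.
\end{asm}
\begin{remark}
Let $T_x=\inf\{k\ge0:X_k=x\}$. Under Assumption \ref{asm:erg}, almost surely $X_n/n\to v_\alpha$ and $T_n/n\to1/v_\alpha$, where $1/v_\alpha=1+2\sum_{k\ge0}E_\alpha[\rho_0\cdots\rho_k]$; see \cite{Ali99} and \cite[Section 2.1]{Zei04}. We do not assume uniform ellipticity, and one-way nodes (sites with $\w_x=1$) are allowed.
\end{remark}

Throughout the paper we fix $v\in(0,v_\alpha)$ and put
\[
I_n=-\log P_\w(X_n<nv)\in(0,\infty],\qquad \kappa=1-\frac v{v_\alpha}.
\]
For i.i.d.\ environments with local drifts of both signs, the large deviation principles of \cite{GH94,CGZ00} say only that $I_n=o(n)$. Finer results have mostly been obtained under Cram\'er's condition, which implies Assumption \ref{asm:erg}.

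\begin{asm}\label{asm:s}
The environment is i.i.d., $E_\alpha[\log\rho_0]<0$, and $E_\alpha[\rho_0^s]=1$ for some $s>1$.
\end{asm}

In this setting Gantert and Zeitouni \cite{GZ98} found that $I_n=n^{1-1/s+o(1)}$; see \cite{FGP10} for the exponents of other slowdown events. They also proved the first of the two statements
\begin{equation}\label{GZ}
\liminf_{n\to\infty}\frac{I_n}{n^{1-1/s}}=0,\qquad \limsup_{n\to\infty}\frac{I_n}{n^{1-1/s}}=\infty,\qquad\alpha\text{-a.s.},
\end{equation}
and conjectured the second. Gantert \cite{Gan02} confirmed the conjecture for environments with values in $\{p,1\}$. Ahn and Peterson \cite{AP16} proved it when $\log\rho_0$ is non-lattice and $E_\alpha[\rho_0^s\log\rho_0]<\infty$.

Our first result shows that the oscillation requires neither these two conditions, nor Cram\'er's condition, nor independence. As there is no exponent $s$ in general, we normalize by a median $\mu_n$ of $I_n$ under $\alpha$. Recall that $\alpha$ is strongly mixing if $\alpha(E\cap F)-\alpha(E)\alpha(F)\to0$ as $k\to\infty$, uniformly over $E\in\sigma(\w_x:x\le0)$ and $F\in\sigma(\w_x:x\ge k)$.

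\begin{thm}\label{thm:osc}
Let Assumption \ref{asm:erg} hold, and suppose that $\mu_n\le n^\gamma$ for some $\gamma<1$ and infinitely many $n$.
\begin{enumerate}[(i)]
\item Almost surely, $\liminf_n I_n/\mu_n=0$.
\item If $\alpha$ is strongly mixing, then almost surely $\limsup_n I_n/\mu_n=\infty$. Without mixing this can fail.
\end{enumerate}
The hypotheses hold for every i.i.d.\ environment with positive speed and $\alpha(\w_0<1/2)>0$.
\end{thm}

Some condition on $\mu_n$ is needed: Pisztora and Povel \cite{PP99} showed that $(\log n)^2I_n/n$ converges in i.i.d.\ environments with positive and zero drifts. Our second result locates the boundary between these two kinds of behavior. Call a deterministic sequence $a_n\in(0,\infty)$ a \emph{possible order} if, for some $\alpha$ satisfying Assumption \ref{asm:erg} and some $v\in(0,v_\alpha)$,
\[
0<\liminf_{n\to\infty}I_n/a_n\le\limsup_{n\to\infty}I_n/a_n<\infty,\qquad\alpha\text{-a.s.}
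\]
Call it a \emph{possible rate} if $\alpha$ and $v$ can be chosen so that, in addition, the two limits agree almost surely. For a nondecreasing unbounded function $\phi:\mathbb N\to(0,\infty)$ and $C>1$, let
\[
\psi_C(n)=\min\{k:\phi(k)>C\phi(n)\},\qquad \Sigma_\phi(C)=\sum_{n\ge1}\frac1{\psi_C(n)}.
\]

\begin{thm}\label{thm:rates}
Let $\phi$ be as above.
\begin{enumerate}[(i)]
\item The sequence $n/\phi(n)$ is a possible order if and only if $\Sigma_\phi(C)<\infty$ for some $C>1$.
\item It is a possible rate if and only if $\Sigma_\phi(C)<\infty$ for every $C>1$.
\item Every possible order satisfies $a_n\ge n^{1-c/\log\log n}$ for some $c$ and all large $n$. Conversely, $n^{1-c/\log\log n}$ is a possible order for every $c>0$.
\end{enumerate}
In the existence statements the environment can be taken $1$-dependent.
\end{thm}

Thus there is no ballistic ergodic environment in which the quenched slowdown probability almost surely stays between $e^{-Cn^\gamma}$ and $e^{-cn^\gamma}$ with $0<\gamma<1$. Logarithmic corrections to $n^\gamma$ do not change this.

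Both theorems come from an asymptotic formula for $I_n$. For integers $a<b$, let $S_{a,b}$ be the time needed to go from $a$ to $b$ after $\w_a$ has been replaced by $1$, and let
\[
\lambda(a,b)=-\lim_{k\to\infty}\frac1k\log P_\w(S_{a,b}>k)\in(0,\infty].
\]
So $e^{-\lambda(a,b)}$ is the principal eigenvalue of the walk reflected at $a$ and killed at $b$. For real endpoints we set $\lambda(a,b)=\lambda(\fl a,\ce b)$. The decreasing limit $\lambda_\infty=\lim_n\lambda(-n,n)$ is shift invariant, hence almost surely constant. Write
\[
W_x=\sum_{k\le x}\rho_k\cdots\rho_x,\qquad R_x=\sum_{k\ge x}\rho_x\cdots\rho_k.
\]
Let $m=m_n$ be the integer in $[nv-1,nv+1)$ with $m+n$ odd, so that $\{X_n<nv\}=\{X_n<m\}$. For $a\le0$ and $b\ge m$ put
\[
A(a)=\sum_{x=a+1}^{0}\log\Big(1+\frac1{R_x}\Big),\qquad B(b)=\sum_{x=m}^{b-1}\log\Big(1+\frac1{W_x}\Big).
\]
These are the costs of using a trap that lies outside $[0,m]$.

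\begin{thm}\label{thm:formula}
Let Assumption \ref{asm:erg} hold. If $\lambda_\infty>0$, then $\liminf_nI_n/n>0$ almost surely. If $\lambda_\infty=0$, then almost surely $I_n=o(n)$ and
\begin{equation}\label{formula}
I_n=(1+o(1))J_n,\qquad\text{where}\quad J_n=\inf_{a\le0,\ b\ge m}\big\{A(a)+B(b)+\kappa n\lambda(a,b)\big\}.
\end{equation}
In that case, almost surely, for every $\delta>0$,
\begin{equation}\label{sandwich}
(1-o(1))\,\kappa n\,\lambda(-\delta n,(v+\delta)n)\le I_n\le(1+o(1))\,\kappa n\,\lambda(0,m_n).
\end{equation}
\end{thm}

For i.i.d.\ environments we can describe the size of the oscillations, whatever the law of $\w_0$. The natural scale is the quantile
\[
\bl(t)=\sup\{x:\alpha(\lambda(0,t)\ge x)\ge e^{-1}\}.
\]

\begin{thm}\label{thm:iid}
Let the environment be i.i.d.\ with $E_\alpha[\rho_0]<1$ and $\lambda_\infty=0$.
\begin{enumerate}[(i)]
\item Let $t_n\ge n$ be nondecreasing. Almost surely, $\liminf_nI_n/(n\bl(t_n))$ is at least $\kappa$ if $\sum1/t_n<\infty$, and at most $\kappa$ if $\sum1/t_n=\infty$.
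\item For every $\e\in(0,1)$, almost surely,
\[
\limsup_{n\to\infty}\frac{I_n}{n\bl\big((1-\e)vn/\log\log n\big)}\le\kappa\le\limsup_{n\to\infty}\frac{I_n}{n\bl\big((1+\e)vn/\log\log n\big)}.
\]
\end{enumerate}
\end{thm}

Finally we return to Assumption \ref{asm:s}. Let
\[
\Gamma=E_\alpha[\rho_0^s\log\rho_0]\in(0,\infty],\qquad D=E_\alpha[(1+W_0)^s-W_0^s]\in(0,\infty),\qquad K=\frac{2^sD^2}{s\Gamma}.
\]

\begin{thm}\label{thm:cramer}
Under Assumption \ref{asm:s} alone, \eqref{GZ} holds. Moreover:
\begin{enumerate}[(i)]
\item The quantity $\displaystyle\Lambda=\limsup_{n\to\infty}\frac{I_n}{n^{1-1/s}(\log\log n)^{1/s}}$ is almost surely positive and finite if $\Gamma<\infty$, and almost surely infinite if $\Gamma=\infty$.
\item If $\Gamma<\infty$ and $f\ge1$ is nondecreasing, then $\liminf_nf(n)^{1/s}I_n/n^{1-1/s}$ is almost surely $0$ or $\infty$ according as $\sum1/(nf(n))$ diverges or converges.
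\item If $\Gamma<\infty$ and the law of $\log\rho_0$ given $\rho_0>0$ is non-arithmetic, then $\Lambda=\kappa(Kv)^{-1/s}$ almost surely. Also $I_n/n^{1-1/s}$ converges in distribution to $\kappa(\mathcal E/(Kv))^{1/s}$, where $\mathcal E$ is a standard exponential variable.
\end{enumerate}
\end{thm}

\begin{remark}
\begin{enumerate}[(i)]
\item The principle that the deepest trap governs the slowdown underlies \cite{GZ98} and \cite{AP16}. For environments with values in $\{p,1\}$, including dependent ones, it was established in \cite{Gan02}. That paper is the closest predecessor of Theorem \ref{thm:formula}.
\item The series $\Sigma_\phi$ is a form of the criterion of Barndorff-Nielsen \cite{BN63} and Resnick and Tomkins \cite{RT73} for almost sure stability of i.i.d.\ maxima. Dembo, Fukushima and Kubota \cite{DFK18} used that criterion to obtain deterministic orders for uniformly biased walks with i.i.d.\ holding times. The main point of Theorem \ref{thm:rates} is that the criterion is necessary under every form of dependence. A related fact is the zero--infinity law for stationary sequences of Tanny \cite{Tan74} and O'Brien \cite{OB82}.
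\item The constant $K$ agrees with the intensity of deep valleys computed for $s<2$ in \cite{ESTZ13}. When $\Gamma<\infty$ and $\log\rho_0$ is arithmetic, we do not identify the value of $\Lambda$.
\end{enumerate}
\end{remark}

\subsection{Notation and Background}
The shift is $(\theta\w)_x=\w_{x+1}$, and $c$ denotes a positive constant that may vary from line to line. As in \cite{AP16}, let
\[
\Pi_{i,j}=\prod_{k=i}^j\rho_k,\qquad W_{i,j}=\sum_{k=i}^j\Pi_{k,j},\qquad R_{i,j}=\sum_{k=i}^j\Pi_{i,k},
\]
with empty products equal to $1$ and empty sums equal to $0$. Note that $E_\alpha[W_0]=E_\alpha[R_0]<\infty$ and $1/v_\alpha=1+2E_\alpha[W_0]$. Let $\tau_x$ have the law of $T_{x+1}$ under $P_\w^x$. Objects carrying a hat refer to the \emph{dual walk}, which is the walk in the environment $1-\w$. The standard formulas for birth and death chains \cite[Section 2.1]{Zei04} and their mirror images show that the dual walk is transient to the left, and that
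\[
E_\w[\tau_x]=1+2W_x,\qquad P_\w^x(T_{x-1}<\infty)=\frac{R_x}{1+R_x},\qquad \hat P_\w^x(\hat T_{x+1}<\infty)=\frac{W_x}{1+W_x}.
\]
In particular,
\begin{equation}\label{AB}
P_\w(T_a<\infty)=e^{-A(a)},\qquad \hat P^m_\w(\hat T_b<\infty)=e^{-B(b)}.
\end{equation}
For integrable $f$, the ergodic theorem gives, almost surely,
\begin{equation}\label{erg}
\max_{-n\le a<b\le n}\Big|\sum_{x=a}^{b-1}f(\theta^x\w)-(b-a)E_\alpha[f]\Big|=o(n).
\end{equation}
Apply this to $1\wedge\log(1+1/R_0)$ and $1\wedge\log(1+1/W_0)$. For each $\delta>0$ we get a $c>0$ such that almost surely, for large $n$,
\begin{equation}\label{back}
P_\w^b(T_a<\infty)+\hat P_\w^a(\hat T_b<\infty)\le e^{-cn}\qquad\text{whenever }-n\le a<b\le n\text{ and }b-a\ge\delta n.
\end{equation}

We will often use monotonicity. The time $S_{a,b}$ is a sum of independent variables $\tau_x^a$, $a\le x<b$, where $\tau^a_x$ is the time the reflected walk takes from $x$ to $x+1$. It has mean $1+2W_{a+1,x}$. Erasing the excursions to the left of $a$ shows that $\tau_x^a\le\tau_x^{a'}\le\tau_x$ stochastically for $a'\le a$. So enlarging $[a,b]$ increases $S_{a,b}$ stochastically and decreases $\lambda(a,b)$. For $a\le x\le b$ and nondecreasing $f\ge0$ it also gives
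\begin{equation}\label{dom}
E_\w^x[f(T_b);\,T_b<T_{a-1}]\le E_\w[f(S_{a,b})].
\end{equation}
The number $\lambda(a,b)$ depends only on $(\w_x)_{a<x<b}$, and by the usual monotone coupling it is nondecreasing in each of these. Since $\lambda(0,2n)$ has the law of $\lambda(-n,n)$, we also have $\lambda(0,n)\downarrow\lambda_\infty$ almost surely.

The proofs are arranged as follows. In Section \ref{sec:mgf} we bound $E_\w[e^{\beta S_{a,b}}]$. Bounding such moments after adding a reflection is also the starting point of \cite{AP16}. Their bound needs $\beta E_\w[S_{a,b}]<1$, while ours holds for $\beta$ almost up to $\lambda(a,b)$. We obtain it by comparing positive exponential moments with negative ones, which the ergodic theorem controls. Section \ref{sec:eig} contains three deterministic bounds for $\lambda(a,b)$, and Section \ref{sec:formula} proves Theorem \ref{thm:formula}. In Section \ref{sec:osc} we prove Theorems \ref{thm:osc} and \ref{thm:rates}, with a return time argument in place of the second Borel--Cantelli lemma. The last two sections treat i.i.d.\ environments.

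\section{The Exponential Moments of Crossing Times}\label{sec:mgf}
The main result of this section is the following.

\begin{prop}\label{prop:mgf}
Almost surely, $n\lambda(-n,n)\to\infty$. Moreover, for each $\e\in(0,1)$ there is $\beta_0>0$ such that almost surely, for all large $n$,
\[
\log E_\w[e^{\beta S_{a,b}}]\le\beta\Big(\frac{b-a}{v_\alpha}+\e n\Big)
\]
whenever $-n\le a<b\le n$ and $0<\beta\le\beta_0\wedge(1-\e)\lambda(a,b)$.
\end{prop}

We use a theorem of Karlin--McGregor and Keilson, in the form given in \cite[Theorem 1.2 and Remark 1.3(b)]{Fil09}. If a discrete time birth and death chain on $\{a,\dots,b\}$ has positive birth probabilities, then its passage time from $a$ to $b$ has generating function $\prod_r(1-r)z/(1-rz)$. Here $r$ runs over the $b-a$ eigenvalues of the chain killed at $b$, which are real. In our case they lie in $(-1,1)$, and they are symmetric about $0$ because there is no holding. Let $r_1\ge r_2\ge\cdots$ be the nonnegative ones. Pairing $r$ with $-r$ gives
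\begin{equation}\label{geom}
S_{a,b}\overset{d}=b-a+2\sum_iG_i,\qquad G_i\text{ independent},\quad P_\w(G_i\ge k)=r_i^{2k}.
\end{equation}
In particular $r_1=e^{-\lambda(a,b)}$. Let $g_i=E_\w[G_i]$, so that $g_i\le g_1=(e^{2\lambda(a,b)}-1)^{-1}$.

\begin{proof}[Proof of Proposition \ref{prop:mgf}]
For $y\in(0,1)$ let $U_x(y)=E_\w[\tau_x(1\wedge y\tau_x)]$. By dominated convergence, $E_\alpha[U_0(y)]\to0$ as $y\to0$. The sum $H=\sum_iG_i$ has the law of $\sum_xH_x$, where the $H_x=(\tau_x^a-1)/2$ are independent. Since $E_\w[(1-y)^{G_i}]=1/(1+g_iy)$,
\begin{equation}\label{neg}
\begin{split}
\sum_i\big(g_iy-\log(1+g_iy)\big)&=yE_\w[H]+\log E_\w[(1-y)^H]\\
&\le\sum_{x=a}^{b-1}E_\w[yH_x-1+e^{-yH_x}]\le y\sum_{x=a}^{b-1}U_x(y).
\end{split}
\end{equation}
Here we used $\log u\le u-1$ and $u-1+e^{-u}\le u(1\wedge u)$.

Take $[a,b]=[-n,n]$ and fix $y$. The terms on the left of \eqref{neg} are nonnegative, and the first is at least $g_1y/2-1$. Hence $\limsup_ng_1/n\le4E_\alpha[U_0(y)]$, and so $g_1=o(n)$. As $1/\lambda(a,b)\le1+2g_1$, the first claim follows.

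For the second claim let $y=e^{2\beta}-1$ and $y_0=e^{2\beta_0}-1$, with $\beta_0$ so small that $y_0<1$. By convexity, $g_iy\le\beta/\lambda(a,b)\le1-\e$. For $0\le u\le1-\e$,
\[
-\log(1-u)-u\le\frac{u^2}{2\e}\le\frac2\e\big(u-\log(1+u)\big).
\]
We also have $\sum_ig_i\le\sum_{x=a}^{b-1}W_x$ and $y\le2\beta e^{2\beta_0}$. Together with \eqref{neg}, these give
\[
\log E_\w[e^{\beta S_{a,b}}]=\beta(b-a)-\sum_i\log(1-g_iy)\le\beta\sum_{x=a}^{b-1}\Big(1+2e^{2\beta_0}\Big(W_x+\frac2\e U_x(y_0)\Big)\Big).
\]
If $\beta_0$ is small, the last summand has mean at most $1/v_\alpha+\e/4$ under $\alpha$. Now apply \eqref{erg}.
\end{proof}

To pass from crossing times to the position of the walk we need two symmetries. The first is a version of Siegmund's duality \cite{Sie76}.

\begin{lem}\label{lem:dual}
If $x+y+k$ is odd, then $P_\w^x(X_k<y)=\hat P_\w^y(\hat X_k>x)$. The time taken from $b$ to $a$ by the dual walk reflected at $b$ has the law of $S_{a,b}$.
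\end{lem}
\begin{proof}
Place independent arrows at the points $(z,j)\in\Z^2$, pointing right with probability $\w_z$ and left otherwise. The path that starts from $(x,0)$ and follows the arrows is a copy of $X$. Start a second path at $(y,k)$, and let it move from $(z,j+1)$ to $(z-1,j)$ if the arrow at $(z,j)$ points right, and to $(z+1,j)$ otherwise. This is a copy of $\hat X$. The two paths have opposite parity at each level, and by construction they never exchange positions between two levels. So their order is the same at levels $0$ and $k$, which is the first claim.

Now replace $\w_z$ by $1$ for all $z\notin(a,b)$, and take $x=a$, $y=b$. Then $\{X_k<b\}=\{T_b>k\}$ and $\{\hat X_k>a\}=\{\hat T_a>k\}$. Both times have the parity of $b-a$, so the first claim identifies their laws.
\end{proof}

\begin{lem}\label{lem:cond}
For $a\le x<b$ and $\beta\ge0$, we have $E_\w^x[e^{\beta T_a};\,T_a<T_b]\le P_\w^x(T_a<T_b)\,E_\w[e^{\beta S_{a,b}}]$.
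\end{lem}
\begin{proof}
We may assume $x>a$. It suffices to prove $P_\w^x(k<T_a<T_b)\le P_\w^x(T_a<T_b)P_\w(S_{a,b}>k)$ for all $k$, and by continuity we may assume that $\w_z<1$ on $(a,b)$. Conditionally on $T_a<T_b$, the time $T_a$ is stochastically largest for the starting point $b-1$, by the strong Markov property.

Give a path from $b$ to $a$ with interior in $(a,b)$ the product of the probabilities of its steps after the first. This weight is $\Pi_{a+1,b-1}$ times the corresponding weight of the reversed path. Hence $T_a$ under $P_\w^{b-1}(\,\cdot\,|\,T_a<T_b)$ has the law of $T_b$ under $P_\w^{a+1}(\,\cdot\,|\,T_b<T_a)$. This is the law of the part of $S_{a,b}$ that follows the last step out of $a$.
\end{proof}

By Lemma \ref{lem:dual}, the mirror images of \eqref{dom} and Lemma \ref{lem:cond} hold for the dual walk, with the same $S_{a,b}$ on the right side.

\section{Bounds for the Principal Eigenvalue}\label{sec:eig}
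The three bounds of this section hold in every environment. Let $\mathsf M^{a,b}$ be the symmetric tridiagonal matrix indexed by $\{a,\dots,b-1\}$ with zero diagonal and with $(x,x+1)$ entry $(\w_x(1-\w_{x+1}))^{1/2}$, where $\w_a$ is replaced by $1$. It has the same characteristic polynomial as the killed chain, so its largest eigenvalue is $e^{-\lambda(a,b)}$.

The first bound says that $\lambda(a,b)$ is nearly a minimum over short windows. It is a discrete case of IMS localization \cite[Section 3.1]{CFKS87}.

\begin{lem}\label{lem:loc}
If $b-a\ge N\ge2$, then $\lambda(a,b)\ge\min_{a\le z\le b-N}\lambda(z,z+N)-10/N^2$.
\end{lem}
\begin{proof}
Let $\chi(x)=(\frac2{N+1})^{1/2}\sin\frac{\pi x}{N+1}$ for $1\le x\le N$, and $\chi=0$ elsewhere. Then $\sum_x\chi(x)^2=1$ and $\sum_x\chi(x)\chi(x+1)=\cos\frac\pi{N+1}$. Let $f\ge0$ be a unit top eigenvector of $\mathsf M^{a,b}$, and let $f_y=\chi(\cdot-y)f$. Each $f_y$ is supported in a set $\{z,\dots,z+N-1\}$ with $a\le z\le b-N$, and on this set $\mathsf M^{a,b}\le\mathsf M^{z,z+N}$ entrywise. Since $\sum_y\|f_y\|^2=1$,
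\[
e^{-\lambda(a,b)}\cos\frac\pi{N+1}=\sum_y\langle f_y,\mathsf M^{a,b}f_y\rangle\le\max_ze^{-\lambda(z,z+N)}.
\]
Finally, $-\log\cos u\le u^2$ for $0\le u\le\pi/3$.
\end{proof}

\begin{lem}\label{lem:trap}
If $a\le k<b-1$, then $1/\lambda(a,b)\ge(1+2W_{a+1,k})R_{k+1,b-1}$.
\end{lem}
\begin{proof}
Write $w=1+2W_{a+1,k}$ and $R=R_{k+1,b-1}$, and assume $R>0$. The number $G$ of steps from $k+1$ to $k$ before time $S_{a,b}$ is geometric with mean $R$. Each of them is followed by a copy of $\tau_k^a$, and these copies are independent of $G$. By Jensen's inequality, $E_\w[e^{\beta S_{a,b}}]\ge E_\w[e^{\beta wG}]$. The right side is infinite when $\beta w=1/R$, since $1/R\ge\log(1+1/R)$. The left side is finite for $\beta<\lambda(a,b)$.
\end{proof}

The last bound is needed only in Section \ref{sec:cramer}. For an interval $V$ of integers, let $Z(V)=\sum_{i,j\in V,\,i\le j}\Pi_{i,j}$.

\begin{lem}\label{lem:green}
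Let $0\le h<\ell$ and $t\ge1$ be integers, and let $Z^*$ be the maximum of $Z(V)$ over intervals $V\subset[0,t)$ with at most $\ell$ sites. Then
\[
\lambda(0,t)^{-1/2}\le\Big(\frac{\ell+2Z^*}{1-h/\ell}\Big)^{1/2}+\Big(\sum_{0\le i<t}\ \sum_{j>i+h}(1+\rho_i)\Pi_{i+1,j}\Big)^{1/2}.
\]
\end{lem}
\begin{proof}
We have $\mathrm{Id}-\mathsf M^{0,t}=\mathsf B^{\mathsf T}\mathsf B$, where $(\mathsf Bf)(x)=\w_x^{1/2}f(x)-(1-\w_{x+1})^{1/2}f(x+1)$, with $\w_0$ replaced by $1$ and $f(t)=0$. Since $1-e^{-\lambda}\le\lambda$, it follows that $\lambda(0,t)^{-1/2}\le\|\mathsf B^{-1}\|$. The matrix $\mathsf B^{-1}$ is upper triangular, and its $(i,j)$ entry is $(\Pi_{i+1,j}/\w_i)^{1/2}\le((1+\rho_i)\Pi_{i+1,j})^{1/2}$.

Let $\mathsf G$ be the part of $\mathsf B^{-1}$ with $j-i\le h$. The Hilbert--Schmidt norm of $\mathsf B^{-1}-\mathsf G$ is at most the second term in the lemma. For an interval $V\subset\Z$ of $\ell$ sites, let $\mathsf G_V$ and $f_V$ denote restrictions to $V\cap[0,t)$. The squared Hilbert--Schmidt norm of $\mathsf G_V$ is at most $\ell+2Z^*$. Each set $[i,i+h]$ lies in $\ell-h$ of these intervals, and each site lies in $\ell$ of them. Therefore
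\[
(\ell-h)\|\mathsf Gf\|^2\le\sum_V\|\mathsf G_Vf_V\|^2\le\ell(\ell+2Z^*)\|f\|^2.\qedhere
\]
\end{proof}

\section{The Quenched Slowdown Probability in an Ergodic Environment}\label{sec:formula}
In this section we prove Theorem \ref{thm:formula}. Fix $0<\e<\kappa/8$ and let $d=\fl{\e vn/8}$. We fix a typical environment and take $n$ large, so that $d\le m$ and $m+d\le n$.

Suppose first that $\lambda_\infty>0$. By \eqref{back}, \eqref{dom} and Proposition \ref{prop:mgf} with $\beta=\beta_0\wedge(1-\e)\lambda_\infty$,
\[
P_\w(X_n<m)\le2e^{-cn}+P_\w(S_{-d,m+d}>n)\le2e^{-cn}+e^{-\beta(\kappa-2\e)n}.
\]
This is the first assertion of the theorem.

From now on let $\lambda_\infty=0$. Then $J_n\le\kappa n\lambda(0,m)=o(n)$, while $A(-d)$ and $B(m+d)$ are at least $cn$ by \eqref{AB} and \eqref{back}. So
\begin{equation}\label{range}
A(a)\le J_n\ \Longrightarrow\ a>-d,\qquad B(b)\le J_n\ \Longrightarrow\ b<m+d.
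\end{equation}
Thus the infimum defining $J_n$ is attained, and $J_n\ge\kappa n\lambda(-d,m+d)$. This tends to infinity by Proposition \ref{prop:mgf}. As $\e$ is arbitrary, \eqref{sandwich} follows from \eqref{formula}. It remains to prove the two inequalities in \eqref{formula}.

\begin{proof}[Proof that $\limsup I_n/J_n\le1$]
Let $(a,b)$ attain the infimum. The strong Markov property gives
\[
P_\w(T_a<\infty)\le P_\w(T_a<T_m)+P_\w^m(T_0<\infty)P_\w(T_a<\infty).
\]
By this inequality, its analogue for the dual walk, and \eqref{back},
\[
P_\w(T_a<T_m)\ge\tfrac12e^{-A(a)},\qquad\hat P_\w^m(\hat T_b<\hat T_a)\ge\tfrac12e^{-B(b)}.
\]
If $n<T_a<T_m$, then $X_n<m$. If $T_a=k\le n$, then $a+m+n-k$ is odd, and Lemma \ref{lem:dual} gives
\[
P_\w^a(X_{n-k}<m)=\hat P_\w^m(\hat X_{n-k}>a)\ge\hat P_\w^m(\hat T_a>n)\ge\hat P_\w^m(\hat T_b<\hat T_a)\,P_\w(S_{a,b}>n).
\]
Hence $P_\w(X_n<m)\ge\frac14e^{-A(a)-B(b)}P_\w(S_{a,b}>n)$. In the representation \eqref{geom},
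\[
P_\w(S_{a,b}>n)\ge P_\w\big(2G_1\ge(\kappa+\e)n\big)\,P_\w\big(S_{a,b}-2G_1>(1-\kappa-\e)n\big).
\]
The first factor is at least $\exp\{-\lambda(a,b)((\kappa+\e)n+2)\}$. The second tends to $1$. Indeed, $g_1\le1/(2\lambda(-n,n))=o(n)$, and $S_{a,b}$ dominates $S_{0,m}$. Moreover $S_{0,m}/n\to v/v_\alpha=1-\kappa$ in probability, because $T_m/m\to1/v_\alpha$ and the walk spends a finite time to the left of $0$. We conclude that $I_n\le(1+\e/\kappa)J_n+O(1)$.
\end{proof}

\begin{proof}[Proof that $\liminf I_n/J_n\ge1$]
Under a law $\mathbf P$, let $X$ and $\hat X$ be independent and start from $0$ and $m$. If $T_m=k\le n$, then $n-k$ is odd, and by Lemma \ref{lem:dual} and \eqref{back},
\[
P_\w^m(X_{n-k}<m)=\hat P_\w^m(\hat X_{n-k}>m)\le\hat P_\w^m(\hat T_{m-d}>n-k)+e^{-cn}.
\]
Therefore
\begin{equation}\label{twowalks}
P_\w(X_n<m)\le\mathbf P(T_m+\hat T_{m-d}>n)+e^{-cn}.
\end{equation}
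Let $a_*$ be the minimum of $X$ up to time $T_m$, and let $b_*$ be the maximum of $\hat X$ up to time $\hat T_{m-d}$. Let $F$ be the event that $X$ does not visit $0$ after time $T_d$. Then $\mathbf P(F^c)\le e^{-cn}$. By \eqref{AB}, each of the events $\{A(a_*)>J_n\}$ and $\{B(b_*)>J_n\}$ has probability at most $e^{-J_n}$.

Divide $\{a\le0:A(a)\le J_n\}$ into at most $1+1/\e$ intervals according to the value of $\fl{A(a)/(\e J_n)}$, and divide $\{b\ge m:B(b)\le J_n\}$ in the same way. Fix one interval $[a',a'']$ of the first kind and one interval $[b'',b']$ of the second. Put $\beta=(1-\e)\lambda(a',b')$. Then $\beta\le\lambda(0,m)\le\beta_0$ for large $n$.

On $F\cap\{a_*\in[a',a'']\}$ the walk reaches $a''$ before $d$, and then reaches $m$ before $a'-1$. By Lemma \ref{lem:cond}, \eqref{dom}, and their mirror images,
\begin{align*}
E_\w\big[e^{\beta T_m};\,F,\ a_*\in[a',a'']\big]&\le e^{-A(a'')}E_\w[e^{\beta S_{a'',d}}]\,E_\w[e^{\beta S_{a',m}}],\\
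\hat E^m_\w\big[e^{\beta\hat T_{m-d}};\,b_*\in[b'',b']\big]&\le e^{-B(b'')}E_\w[e^{\beta S_{m-d,b''}}]\,E_\w[e^{\beta S_{m-d,b'}}].
\end{align*}
The four intervals on the right lie in $[a',b']$, so Proposition \ref{prop:mgf} applies to each. By \eqref{range} their total length is at most $m+7d$. The product of the four moments is therefore at most $e^{\beta(1-\kappa+5\e)n}$. Chebyshev's inequality now gives
\begin{multline*}
-\log\mathbf P\big(T_m+\hat T_{m-d}>n,\ F,\ a_*\in[a',a''],\ b_*\in[b'',b']\big)\\
\ge A(a')+B(b')-2\e J_n+(1-\e)(\kappa-5\e)n\lambda(a',b')\ge(1-8\e/\kappa)J_n.
\end{multline*}
Summing over the pairs of intervals and using \eqref{twowalks}, we get
\[
P_\w(X_n<m)\le2e^{-cn}+2e^{-J_n}+(1+1/\e)^2e^{-(1-8\e/\kappa)J_n}.
\]
Since $J_n\to\infty$, $J_n=o(n)$ and $\e$ is arbitrary, the proof is complete.
\end{proof}

\section{Oscillations and Deterministic Rates of Decay}\label{sec:osc}
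The main tool of this section is a divergence criterion that needs no independence. Its proof uses the counting behind Kac's formula for return times.

\begin{prop}\label{prop:kac}
Let Assumption \ref{asm:erg} hold, with $\lambda_\infty=0$. Let $t_n\ge n$ be integers with $\sum1/t_n=\infty$, and let $x_n>0$ satisfy $\liminf_n\alpha(\lambda(0,t_n)\le x_n)>0$. Then $\liminf_nI_n/(nx_n)\le\kappa$ almost surely.
\end{prop}
\begin{proof}
Choose $p>0$ with $\alpha(\lambda(0,t_n)\le x_n)\ge2p$ for large $n$. By Proposition \ref{prop:mgf}, $x_n\ge1/t_n$ for large $n$. Let $\mathcal N=\{n:t_n\le n^{3/2}\}$, so that $\sum_{n\in\mathcal N}1/t_n=\infty$. Fix $\e>0$ and put $N_n=\fl{vn/3}$. Then $10/N_n^2\le\e x_n$ for large $n\in\mathcal N$. By \eqref{sandwich}, it suffices to show for each $n_0$ that the event
\[
G=\{\lambda(0,2N_n)>(1+\e)x_n\text{ for all }n\in\mathcal N,\ n\ge n_0\}
\]
is null.

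Suppose that it is not, and let $\mathcal G=\{z:\theta^z\w\in G\}$. By ergodicity there is $L$ such that $\mathcal G$ meets $[-L,0]$ with probability at least $1-p$. Take a large $n\in\mathcal N$. With probability at least $p$, the set $\mathcal G$ meets $[-L,0]$ and $\lambda(0,t_n)\le x_n$. On this event, Lemma \ref{lem:loc} provides $y\in[0,t_n]$ with $\lambda(y,y+N_n)\le(1+\e)x_n$. For $z\in[y-N_n,y]$ we have $[z,z+2N_n]\supset[y,y+N_n]$, and so $z\notin\mathcal G$. The last point of $\mathcal G$ before $y$ therefore lies in $[-L,t_n]$ and is followed by $N_n$ sites outside $\mathcal G$. By stationarity,
\[
p\le(t_n+L+1)\,q(N_n),\qquad\text{where}\quad q(N)=\alpha(0\in\mathcal G;\ 1,\dots,N\notin\mathcal G).
\]
But $q(N)=\alpha\big(\max(\mathcal G\cap(-\infty,0])=-N\big)$, so $\sum_Nq(N)\le1$. Each integer occurs at most $1+3/v$ times among the $N_n$. Hence $\sum_{n\in\mathcal N}1/t_n<\infty$, a contradiction.
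\end{proof}

\begin{cor}\label{cor:kac}
Let Assumption \ref{asm:erg} hold. Let $a_n\in(0,\infty)$ satisfy $\liminf_n\alpha(I_n\le a_n)>0$, and suppose that $\phi(n)=\max_{k\le n}k/a_k$ is unbounded. If $\Sigma_\phi(C)=\infty$, then $\liminf_nI_n/a_n\le1/C$ almost surely.
\end{cor}
\begin{proof}
Since $\liminf a_n/n=0$, Theorem \ref{thm:formula} forces $\lambda_\infty=0$. By \eqref{sandwich} and stationarity, for $\e>0$,
\[
\liminf_{k\to\infty}\alpha\Big(\lambda(0,2k)\le\frac{(1+\e)a_k}{\kappa k}\Big)>0.
\]
For $k=\psi_C(n)$ we have $k>n$ and $k/a_k=\phi(k)>Cn/a_n$. So Proposition \ref{prop:kac} applies with $t_n=2\psi_C(n)$ and $x_n=(1+\e)a_n/(\kappa Cn)$. Now let $\e\to0$.
\end{proof}

Next we record what convergence of the series means for $\phi$.

\begin{lem}\label{lem:seq}
Suppose that $\Sigma_\phi(C)<\infty$. Then $\psi_C(n)/n\to\infty$ and $\log\phi(n)=O(\log n/\log\log n)$. If $n_0$ is large and $n_{j+1}=\psi_C(n_j)$, then $\phi(n_{j+1})\le C^2\phi(n_j)$ and $\sum_jn_j/n_{j+1}<\infty$.
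\end{lem}
\begin{proof}
The first claim holds because $1/\psi_C$ is monotone and summable. Choose $n_0$ with $\psi_C(n)>2n$ for $n\ge n_0$. Then $\phi(n_{j+1})\le C\phi(n_{j+1}-1)\le C^2\phi(n_j)$, and
\[
\Sigma_\phi(C)\ge\sum_{j\ge1}\frac{n_j-n_{j-1}}{n_{j+1}}\ge\frac12\sum_{j\ge1}\frac{n_j}{n_{j+1}}.
\]
Let $L=\sum_{j\ge0}n_j/n_{j+1}$. The inequality of arithmetic and geometric means gives $n_0/n_j\le(L/j)^j$. So if $n_j\le n<n_{j+1}$, then $j=O(\log n/\log\log n)$, while $\phi(n)\le C^{2j+2}\phi(n_0)$.
\end{proof}

Our examples will satisfy $\rho_x\rho_{x+1}=0$ for all $x$. In such an environment $W_x=\rho_x$, and $(\tau_x^a-1)/2$ is geometric with mean $\rho_x$ for $x>a$. Consequently
\begin{equation}\label{nodes}
\lambda(a,b)=\frac12\log\Big(1+\frac1{\max_{a<x<b}\rho_x}\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:rates}]
Suppose that with positive probability $c_1a_n\le I_n\le c_2a_n$ for all large $n$, and that $\phi(n)=\max_{k\le n}k/a_k$ is unbounded. Corollary \ref{cor:kac}, applied to $c_2a_n$, shows that $\Sigma_\phi(C)<\infty$ for every $C>c_2/c_1$. For a possible order such constants exist. For a possible rate they can be chosen with $c_2/c_1$ arbitrarily close to $1$. This proves necessity in (i) and (ii). With Lemma \ref{lem:seq} it also proves the first part of (iii), which is trivial when $n/a_n$ is bounded.

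For sufficiency, suppose that $\Sigma_\phi(C)<\infty$. Let $\xi_x$ and $\eta_x$, $x\in\Z$, be independent, where $\eta_x$ is uniform on $\{0,1\}$ and $\xi_x$ is a positive integer with $\alpha(\xi_x\ge i)=1/i$. Put
\[
\rho_x=\phi(\xi_x)\,\eta_x(1-\eta_{x+1}).
\]
This environment is stationary and $1$-dependent, and $\rho_x\rho_{x+1}=0$. Lemma \ref{lem:seq} gives $E_\alpha[\rho_0]<\infty$, so Assumption \ref{asm:erg} holds. By \eqref{nodes}, $\lambda_\infty=0$.

By the Borel--Cantelli lemma, almost surely $\xi_x<\psi_C(|x|)$ for large $|x|$. Hence $\max_{|x|\le n}\rho_x\le C\phi(n)$ for large $n$. In the other direction, take $n_j$ from Lemma \ref{lem:seq}. The probability that $\rho_x<\phi(n_j)$ at every even site of $(0,2n_{j+1}]$ is at most $\exp(-n_{j+1}/(4n_j))\le4n_j/n_{j+1}$, which is summable. So almost surely, if $n$ is large and $n_{j+1}\le vn/3<n_{j+2}$, then
\[
\max_{0<x<m_n}\rho_x\ge\phi(n_j)\ge C^{-4}\phi(n_{j+2})\ge C^{-5}\phi(n).
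\]
The last step uses $n<3n_{j+2}/v<\psi_C(n_{j+2})$. By \eqref{sandwich} and \eqref{nodes}, all limit points of $2\phi(n)I_n/(\kappa n)$ lie in $[C^{-1},C^5]$. The environment does not depend on $C$, so this proves sufficiency in both (i) and (ii).

Finally, let $\phi(n)=n^{c/\log\log n}$ for large $n$. Then $\phi(n\log^2n)/\phi(n)\to e^{2c}$, so $\Sigma_\phi(C)<\infty$ for $C>e^{2c}$. This completes (iii).
\end{proof}

For the upper limit in Theorem \ref{thm:osc} we use the quantile $\bl$. Let $\lambda_\infty=0$. Then $\bl$ is nonincreasing and tends to $0$, and $t\bl(t)\to\infty$ by Proposition \ref{prop:mgf}. By definition,
\begin{equation}\label{quant}
\alpha(\lambda(0,t)>\bl(t))\le e^{-1}\le\alpha(\lambda(0,t)\ge\bl(t)).
\end{equation}

\begin{lem}\label{lem:mix}
If $\lambda_\infty=0$ and $\alpha$ is strongly mixing, then for every integer $k\ge1$, as $t\to\infty$ through the integers, $\liminf_t\alpha(\lambda(0,kt)\ge\bl(t)/2)\ge e^{-k}$.
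\end{lem}
\begin{proof}
Let $N=\fl{t^{2/3}}$. For fixed $r$ and large $t$, the interval $[0,t]$ contains $r$ intervals of length $3N$ at mutual distance at least $N$. By \eqref{quant} and mixing, $e^{-1}\le\alpha(\lambda(0,3N)\ge\bl(t))^r+o(1)$. Since $r$ is arbitrary, $\alpha(\lambda(0,3N)\ge\bl(t))\to1$.

Using mixing again, with probability at least $e^{-k}-o(1)$ we have $\lambda\ge\bl(t)$ on all of the intervals $[jt+N,(j+1)t]$ and $[jt-N,jt+2N]$, $0\le j<k$. Every interval of length $N$ in $[0,kt]$ lies in one of these. Since $10/N^2=o(\bl(t))$, the claim follows from Lemma \ref{lem:loc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:osc}]
The hypothesis and Theorem \ref{thm:formula} give $\lambda_\infty=0$. So $\mu_n<\infty$ for all but finitely many $n$, which we ignore. The function $\phi(n)=\max_{k\le n}k/\mu_k$ is at least $n^{1-\gamma}$ infinitely often. By Lemma \ref{lem:seq}, $\Sigma_\phi(C)=\infty$ for every $C$, and (i) follows from Corollary \ref{cor:kac}.

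Now let $\alpha$ be strongly mixing. Along the integers $n$ with $\mu_n\le n^\gamma$, \eqref{sandwich} gives $\alpha(\lambda(0,2n)>2n^{\gamma-1}/\kappa)\le\frac12+o(1)$. Mixing, applied to $[0,2n]$ and $[3n,5n]$, bounds the same probability for $\lambda(0,5n)$ by $\frac14+o(1)<e^{-1}$. Hence $\bl(5n)\le2n^{\gamma-1}/\kappa$ infinitely often.

Fix $L>1$ and an integer $k$ with $k^{1-\gamma}>L$. The set $\mathcal T$ of integers $t$ with $\bl(t)\ge L\bl(kt)$ is infinite. Otherwise iteration would give $\bl(t)\ge ct^{-\log L/\log k}$ for all large $t$, contrary to what we just proved. For $t\in\mathcal T$ let $n=\ce{2k/v}t$. Since $1-e^{-1}>\frac12$, \eqref{sandwich} and \eqref{quant} show that for large $t\in\mathcal T$,
\[
\mu_n\le2n\bl(kt)\le2n\bl(t)/L.
\]
By Lemma \ref{lem:mix} and Fatou's lemma, with positive probability $\lambda(-2n,2n)\ge\bl(t)/2$ for infinitely many $t\in\mathcal T$. By ergodicity, almost every environment has a shift with this property. So almost surely $\lambda(-n,n)\ge\bl(t)/2$ for infinitely many $t\in\mathcal T$. For large such $t$, \eqref{sandwich} gives $I_n\ge\kappa n\bl(t)/4\ge\kappa L\mu_n/8$. As $L$ is arbitrary, $\limsup I_n/\mu_n=\infty$.

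For a counterexample without mixing, let $u$ be uniform on the $2$-adic integers, and let $2^{k_x}$ be the largest power of $2$ dividing $u+x$. Put $\rho_x=2^{k_x/2}\mathbf 1_{\{k_x\ge1\}}$. Then Assumption \ref{asm:erg} and \eqref{nodes} hold. We always have $\max_{0<x<m_n}\rho_x\ge c\sqrt n$ for large $n$. So $\mu_n=O(\sqrt n)$, and $I_n=O(\sqrt n)$ almost surely. Also $\alpha(\max_{|x|<n}\rho_x>3\sqrt n)\le2/9$, and so $\mu_n\ge c\sqrt n$. Thus $I_n/\mu_n$ is almost surely bounded for large $n$.

Finally, let the environment be i.i.d.\ with $E_\alpha[\rho_0]<1$ and $\alpha(\rho_0\ge r)>0$ for some $r>1$. If $c$ is small, then with probability tending to $1$ the interval $(0,m_n)$ contains $\fl{c\log n}$ consecutive sites with $\rho_x\ge r$. On this event $\lambda(0,m_n)\le r^{-\fl{c\log n}}$ by Lemma \ref{lem:trap}. Hence $\lambda_\infty=0$, and \eqref{sandwich} gives $\mu_n\le n^\gamma$ for some $\gamma<1$ and all large $n$.
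\end{proof}

\section{The Envelopes in an I.I.D.\ Environment}\label{sec:iid}
In this section we prove Theorem \ref{thm:iid}, starting from three consequences of \eqref{quant}. Let $n$ and $t$ be positive integers, with $t$ large. The values of $\lambda$ on intervals with disjoint interiors are independent, so
\begin{equation}\label{sub}
\alpha(\lambda(0,n)>\bl(t))\le e^{-\fl{n/t}},\qquad\alpha(\lambda(0,n)<\bl(t))\le\frac{2n}t.
\end{equation}
For the second bound, note that if $n\le t$ then the probability $p$ in question satisfies $(1-p)^{\fl{t/n}}\ge e^{-1}$.

Next let $N<t$, and let $V$ be an interval of length $|V|$. There are $\ce{|V|/(t-N)}$ intervals of length $t$ such that every subinterval of $V$ of length $N$ lies in one of them. The events $\{\lambda(a,b)\ge x\}$ are increasing in $\w$. By Harris' inequality,
\begin{equation}\label{harris}
\alpha\big(\lambda(z,z+N)\ge\bl(t)\text{ whenever }[z,z+N]\subset V\big)\ge\exp\Big(-1-\frac{|V|}{t-N}\Big).
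\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:iid}]
(i) We may assume that the $t_n$ are integers. The divergent case is Proposition \ref{prop:kac} with $x_n=\bl(t_n)$. In the convergent case $\sum_j2^j/t_{2^j}<\infty$. By \eqref{sub} and the Borel--Cantelli lemma, almost surely $\lambda(-2^{j+1},2^{j+1})\ge\bl(t_{2^j})$ for large $j$. Hence $\lambda(-n,n)\ge\bl(t_n)$ for large $n$, and \eqref{sandwich} applies.

(ii) Let $\eta>0$ be small. For the first inequality, take $n_j=\ce{(1+\eta)^j}$ and $t_j=\ce{n_j/((1+\eta)\log j)}$. By \eqref{sub}, $\alpha(\lambda(0,n_j)>\bl(t_j))=O(j^{-1-\eta})$. So almost surely, if $n$ is large and $n_j\le m_n<n_{j+1}$, then $\lambda(0,m_n)\le\bl(t_j)$. Here $t_j\ge(1+\eta)^{-3}vn/\log\log n$, and the inequality follows from \eqref{sandwich}.

For the second inequality, choose $\eta<1-v$ with $(v+2\eta)(1+\eta)<(1+\e)v$, and now take
\[
n_j=\ce{\exp(j^{1+\eta})},\qquad N_j=\ce{n_j^{2/3}},\qquad t_j=\ce{(1+\e)vn_j/\log\log n_j}.
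\]
Let $F_j$ be the event that $\lambda\ge\bl(t_j)$ on every interval of length $N_j$ contained in $[-\ce{\eta n_j},-n_{j-1}]$ or in $[n_{j-1},\ce{(v+\eta)n_j}]$. It depends only on the sites with $n_{j-1}<|x|<n_j$, so the $F_j$ are independent. By \eqref{harris}, for large $j$,
\[
\alpha(F_j)\ge\exp\Big(-2-\frac{(v+2\eta)n_j}{t_j-N_j}\Big)\ge\frac1j.
\]
So almost surely infinitely many $F_j$ occur.

The remaining intervals of length $N_j$ in $[-\ce{\eta n_j},\ce{(v+\eta)n_j}]$ lie in $[-n_{j-1}-N_j,\,n_{j-1}+N_j]$. By \eqref{sub}, the probability that $\lambda<\bl(t_j)$ on this interval is at most $4(n_{j-1}+N_j)/t_j$, which is summable. By Lemma \ref{lem:loc}, almost surely there are infinitely many $j$ with
\[
\lambda(-\eta n_j,(v+\eta)n_j)\ge\bl(t_j)-10N_j^{-2}=(1-o(1))\bl(t_j).
\]
Now apply \eqref{sandwich}.
\end{proof}

\section{The Principal Eigenvalue under Cram\'er's Condition}\label{sec:cramer}
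Assumption \ref{asm:s} is in force in this section. By Jensen's inequality, $\Gamma>0$ and $E_\alpha[\rho_0^q]<1$ for $0<q<s$. Hence $E_\alpha[W_0^{s-1}]<\infty$, and so $D<\infty$. Let $C_-$ and $C_+$ be the lower and upper limits of $x^s\alpha(W_0>x)$ as $x\to\infty$. We will prove the following two statements.

\begin{lem}\label{lem:tail}
If $\Gamma=\infty$, then $C_+=0$. If $\Gamma<\infty$, then $0<C_-\le C_+<\infty$, and in the non-arithmetic case $C_-=C_+=D/(s\Gamma)$.
\end{lem}

\begin{prop}\label{prop:law}
For every $u>0$,
\[
e^{-2^sDC_+u^s}\le\liminf_{t\to\infty}\alpha\big(\lambda(0,t)>ut^{-1/s}\big)\le\limsup_{t\to\infty}\alpha\big(\lambda(0,t)>ut^{-1/s}\big)\le e^{-2^sDC_-u^s}.
\]
\end{prop}

We first deduce the theorem from them.

\begin{proof}[Proof of Theorem \ref{thm:cramer}]
Since $\alpha(\rho_0>1)>0$, the end of Section \ref{sec:osc} shows that $\lambda_\infty=0$. By Lemma \ref{lem:tail} and Proposition \ref{prop:law}, the quantity $t^{1/s}\bl(t)$ tends to infinity if $\Gamma=\infty$, and is eventually bounded away from $0$ and $\infty$ if $\Gamma<\infty$. In case (iii) it tends to $K^{-1/s}$.

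All the claims about $\Lambda$, and with them the second half of \eqref{GZ}, now follow from Theorem \ref{thm:iid}(ii). Part (ii) follows from Theorem \ref{thm:iid}(i) with $t_n=\max\{n,Lnf(n)\}$, on letting $L\to\infty$ in the divergent case and $L\to0$ in the convergent case. The limit law follows from Proposition \ref{prop:law} and \eqref{sandwich}, on letting $\delta\to0$.

It remains to prove the first half of \eqref{GZ} with no condition on $\Gamma$. Let $\nu_0=0$ and
\[
\nu_{i+1}=\min\{k>\nu_i:\Pi_{\nu_i+1,k}<1\},\qquad M_i=\max_{\nu_i<k\le\nu_{i+1}}\Pi_{\nu_i+1,k}.
\]
The pairs $(\nu_{i+1}-\nu_i,M_i)$ are i.i.d., and $\alpha(\nu_1>k)\le E_\alpha[\rho_0]^k$, so $\nu_i=O(i)$ almost surely. The martingale $\Pi_{1,k\wedge\nu_1}^s$ has mean $1$ and a limit smaller than $1$. It therefore has no integrable bound, and $E_\alpha[M_0^s]=\infty$. Consequently $\limsup_iM_i/i^{1/s}=\infty$ almost surely. By Lemma \ref{lem:trap}, $\lambda(0,\nu_{i+1}+1)\le1/M_i$. Now use \eqref{sandwich} at $n=\ce{(\nu_{i+1}+2)/v}$.
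\end{proof}

In the non-arithmetic case with $\Gamma<\infty$, Lemma \ref{lem:tail} is the theorem of Kesten \cite{Kes73} and Goldie \cite{Gol91}. The other cases are studied in \cite{Kev16,Kev17}. We include Goldie's argument because it covers all of them at once.

\begin{proof}[Proof of Lemma \ref{lem:tail}]
The measure $F(du)=E_\alpha[\rho_0^s;\log\rho_0\in du]$ is a probability law with mean $\Gamma$. Let $H=\sum_{k\ge0}F^{*k}$. Let $\Delta$ be the span of $F$ if $F$ is arithmetic, and any positive number otherwise. By the renewal theorem \cite[Section XI.9]{Fel71}, $H([u,u+\Delta))$ is bounded and tends to $\Delta/\Gamma$ as $u\to\infty$, where $1/\infty=0$.

Put $r(u)=e^{su}\alpha(1+W_0>e^u)$ and $g(u)=r(u)-e^{su}\alpha(W_0>e^u)$. Then $g\ge0$ and $\int g=D/s$. Since $W_0=\rho_0(1+W_{-1})$, we have $r=g+r*F$. Also $r*F^{*k}(u)=e^{su}\alpha(\Pi_{1,k}(1+W_0)>e^u)\to0$ as $k\to\infty$. Hence $r=g*H$, and by dominated convergence $\int_u^{u+\Delta}r\to\Delta D/(s\Gamma)$. As $e^{-su}r(u)$ is nonincreasing,
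\[
e^{-s\Delta}\frac D{s\Gamma}\le C_-\le C_+\le e^{s\Delta}\frac D{s\Gamma}.\qedhere
\]
\end{proof}

For the proof of Proposition \ref{prop:law}, fix $u>0$, let $t\to\infty$ through the integers, and put
\[
x=\frac{t^{1/s}}{2u},\qquad h=\ce{\log t}^2,\qquad\ell=\ce{\log t}^3,\qquad N=\ce{\log t}^4.
\]
The next lemma estimates the probability that a block of $N$ sites contains a deep trap.

\begin{lem}\label{lem:block}
As $t\to\infty$,
\[
\alpha\big(Z([1,N])>x\big)\le(DC_++o(1))Nx^{-s},\qquad\alpha\Big(\lambda(0,N+h+1)\le\frac1{2x}\Big)\ge(DC_--o(1))Nx^{-s}.
\]
\end{lem}
\begin{proof}
Let $w_k=W_{1,k}$, so that $w_0=0$, $w_{k+1}=\rho_{k+1}(1+w_k)$ and $w_k\le W_k$. Let $y=x^{2/3}$ and $\sigma=\inf\{k:w_k>y\}$. Since $C_+<\infty$,
\begin{equation}\label{sigma}
\alpha(\sigma\le N)=O(Ny^{-s}),\qquad E_\alpha[(1+W_0\wedge y)^s]=O(\log x).
\end{equation}
The conditional mean of $w_{k+1}^s$ given $\rho_1,\dots,\rho_k$ is $(1+w_k)^s$. Therefore
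\[
E_\alpha[w_{\sigma\wedge N}^s]=\sum_{k=0}^{N-1}E_\alpha\big[(1+w_k)^s-w_k^s;\,\sigma>k\big]=(D+o(1))N.
\]
For the last equality, note that $(1+w)^s-w^s$ is increasing in $w$. So the variables $(1+w_k)^s-w_k^s$ are uniformly integrable and their means increase to $D$, while $\alpha(\sigma\le N)\to0$. By \eqref{sigma}, the event $\{\sigma>N\}$ contributes $O(\log x)=o(N)$ to the left side. Hence
\begin{equation}\label{stop}
E_\alpha[w_\sigma^s;\,\sigma\le N]=(D+o(1))N.
\end{equation}

We claim that if $x'/x\to1$, then for either choice of sign,
\begin{equation}\label{claim}
(DC_--o(1))Nx^{-s}\le\alpha\big(\sigma\le N,\ w_\sigma(R_{\sigma+1}\pm1)>x'\big)\le(DC_++o(1))Nx^{-s}.
\end{equation}
Given the environment up to $\sigma$, the variable $R_{\sigma+1}$ has the law of $W_0$. Fix $\e>0$, and then a large $L$. On $\{\sigma\le N,\,w_\sigma\le x/L\}$, the conditional probability of the event in \eqref{claim} lies between $(C_--\e)(w_\sigma/x)^s$ and $(C_++\e)(w_\sigma/x)^s$. It remains to consider $O_L=\{\sigma\le N,\,w_\sigma>x/L\}$. If $\Gamma<\infty$, then
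\[
E_\alpha[w_\sigma^s;\,O_L]\le NE_\alpha[(1+W_0\wedge y)^s]\,E_\alpha\Big[\rho_0^s;\,\rho_0>\frac x{L(1+y)}\Big]=N\cdot O(\log x)\cdot o\Big(\frac1{\log x}\Big)=o(N).
\]
So $O_L$ is negligible in \eqref{stop}, and $\alpha(O_L)=o(Nx^{-s})$ by Markov's inequality. If $\Gamma=\infty$, then the lower bound in \eqref{claim} is trivial, and $\alpha(O_L)\le N\alpha(W_0>x/L)=o(Nx^{-s})$. In both cases \eqref{claim} follows from \eqref{stop}.

Now $Z([1,N])=\sum_{k\le N}w_k$. This is at most $Ny<x$ if $\sigma>N$. If $\sigma\le N$, then
\[
Z([1,N])\le Ny+w_\sigma(1+R_{\sigma+1})+\sum_{k=\sigma+1}^NW_{\sigma+1,k}.
\]
The probability that $\sigma\le N$ and the last sum exceeds $Ny$ is $O(N^2y^{-2s})=o(x^{-s})$. So \eqref{claim} with $x'=x-2Ny$ gives the first bound of the lemma.

For the second bound, Lemma \ref{lem:trap} gives $1/\lambda(0,N+h+1)\ge2w_\sigma R_{\sigma+1,N+h}$ on $\{\sigma\le N\}$. By Markov's inequality, the probability that $\sigma\le N$ and $R_{\sigma+1,N+h}<R_{\sigma+1}-1$ is $O(E_\alpha[\rho_0]^h)=o(x^{-s})$. Now apply \eqref{claim} with $x'=x$.
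\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:law}]
Note that $1/(2x)=ut^{-1/s}$ and $tx^{-s}=2^su^s$. The interval $[0,t]$ contains $(1+o(1))t/N$ intervals of length $N+h+1$ with disjoint interiors. Independence and Lemma \ref{lem:block} give the upper bound.

For the lower bound, cover $[0,t)$ by $(1+o(1))t/N$ blocks of $N$ sites, with consecutive blocks sharing $\ell$ sites. By Harris' inequality and Lemma \ref{lem:block}, the probability that $Z\le x$ on every block is at least $e^{-2^sDC_+u^s}-o(1)$. On this event $Z^*\le x$ in Lemma \ref{lem:green}. The double sum in that lemma has mean $O(tE_\alpha[\rho_0]^h)$, so it is at most $1$ with probability tending to $1$. When both events occur,
\[
\lambda(0,t)\ge\frac{1-o(1)}{2x}=(1-o(1))\,ut^{-1/s},
\]
with a deterministic $o(1)$. Applying this with $u'>u$ in place of $u$ and letting $u'\downarrow u$ completes the proof.
\end{proof}

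\begin{thebibliography}{CFKS87}

\bibitem[Ali99]{Ali99} S. Alili. Asymptotic behaviour for random walks in random environments. \emph{J. Appl. Probab.} 36 (1999), 334--349.

\bibitem[AP16]{AP16} S. W. Ahn and J. Peterson. Oscillations of quenched slowdown asymptotics for ballistic one-dimensional random walk in a random environment. \emph{Electron. J. Probab.} 21 (2016). arXiv:1509.00445.

\bibitem[BN63]{BN63} O. Barndorff-Nielsen. On the limit behaviour of extreme order statistics. \emph{Ann. Math. Statist.} 34 (1963), 992--1002.

\bibitem[CFKS87]{CFKS87} H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon. \emph{Schr\"odinger Operators}. Springer, 1987.

\bibitem[CGZ00]{CGZ00} F. Comets, N. Gantert and O. Zeitouni. Quenched, annealed and functional large deviations for one-dimensional random walk in random environment. \emph{Probab. Theory Related Fields} 118 (2000), 65--114.

\bibitem[DFK18]{DFK18} A. Dembo, R. Fukushima and N. Kubota. Slowdown estimates for one-dimensional random walks in random environment with holding times. \emph{Electron. Commun. Probab.} 23 (2018), no.~89.

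\bibitem[ESTZ13]{ESTZ13} N. Enriquez, C. Sabot, L. Tournier and O. Zindy. Quenched limits for the fluctuations of transient random walks in random environment on $\Z$. \emph{Ann. Appl. Probab.} 23 (2013), 1148--1187.

\bibitem[Fel71]{Fel71} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley, 1971.

\bibitem[FGP10]{FGP10} A. Fribergh, N. Gantert and S. Popov. On slowdown and speedup of transient random walks in random environment. \emph{Probab. Theory Related Fields} 147 (2010), 43--88.

\bibitem[Fil09]{Fil09} J. A. Fill. The passage time distribution for a birth-and-death chain: strong stationary duality gives a first stochastic proof. \emph{J. Theoret. Probab.} 22 (2009), 543--557. arXiv:0707.4042.

\bibitem[Gan02]{Gan02} N. Gantert. Subexponential tail asymptotics for a random walk with randomly placed one-way nodes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 38 (2002), 1--16.

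\bibitem[GH94]{GH94} A. Greven and F. den Hollander. Large deviations for a random walk in random environment. \emph{Ann. Probab.} 22 (1994), 1381--1428.

\bibitem[Gol91]{Gol91} C. M. Goldie. Implicit renewal theory and tails of solutions of random equations. \emph{Ann. Appl. Probab.} 1 (1991), 126--166.

\bibitem[GZ98]{GZ98} N. Gantert and O. Zeitouni. Quenched sub-exponential tail estimates for one-dimensional random walk in random environment. \emph{Comm. Math. Phys.} 194 (1998), 177--190.

\bibitem[Kes73]{Kes73} H. Kesten. Random difference equations and renewal theory for products of random matrices. \emph{Acta Math.} 131 (1973), 207--248.

\bibitem[Kev16]{Kev16} P. Kevei. A note on the Kesten--Grincevi\v{c}ius--Goldie theorem. arXiv:1512.07262.

\bibitem[Kev17]{Kev17} P. Kevei. Implicit renewal theory in the arithmetic case. arXiv:1609.07339.

\bibitem[OB82]{OB82} G. L. O'Brien. The occurrence of large values in stationary sequences. \emph{Z. Wahrsch. Verw. Gebiete} 61 (1982), 347--353.

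\bibitem[PP99]{PP99} A. Pisztora and T. Povel. Large deviation principle for random walk in a quenched random environment in the low speed regime. \emph{Ann. Probab.} 27 (1999), 1389--1413.

\bibitem[RT73]{RT73} S. I. Resnick and R. J. Tomkins. Almost sure stability of maxima. \emph{J. Appl. Probab.} 10 (1973), 387--401.

\bibitem[Sie76]{Sie76} D. Siegmund. The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes. \emph{Ann. Probab.} 4 (1976), 914--924.

\bibitem[Sol75]{Sol75} F. Solomon. Random walks in a random environment. \emph{Ann. Probab.} 3 (1975), 1--31.

\bibitem[Tan74]{Tan74} D. Tanny. A zero-one law for stationary sequences. \emph{Z. Wahrsch. Verw. Gebiete} 30 (1974), 139--148.

\bibitem[Zei04]{Zei04} O. Zeitouni. Random walks in random environment. In \emph{Lectures on Probability Theory and Statistics}, Lecture Notes in Math. 1837, Springer, 2004, 189--312.

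\end{thebibliography}
\end{document}
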